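\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}

\begin{document}

\title{An Exact Count of Black Hole States at Future Null Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive black hole entropy from the data at future null infinity of two-dimensional dilaton gravity with outgoing radiation, keeping the backreaction exactly. The boundary conditions contain no adjustable constant and do not prescribe the horizon radius. An explicit canonical transformation turns the radiation into a free field on a half-line, on which the entropy of the initial black hole generates dilations. It also gives an exact $\text{BMS}_3$ algebra, whose Cardy-type formula returns the radiated entropy for any radiation profile. We then count states without assuming that formula. In any quantization of the free variables that is regular at the future horizon, cyclicity of the trace forces the density of states $Ce^{S}dS$, with $S=A/4G$ and one constant $C$ for all masses and charges. Such a quantization and trace exist. The results cover s-wave Einstein--Maxwell theory in every dimension $D\geq4$, Lovelock gravity with its Wald entropy, and a two-dimensional model of Kerr--Newman with arbitrary spin and charge.
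\end{abstract}

\maketitle

\section{Introduction}

A black hole has a temperature and an entropy $A/4G$ \cite{BH}, and one would like to obtain this entropy as the logarithm of a number of states. Symmetry offers a route that does not require the states to be known individually. The Cardy formula accounts in this way for the BTZ black hole \cite{Cardy}, and there is an analogous formula for the $\text{BMS}_3$ algebra \cite{BMSCardy}. Carlip found this algebra on the horizon of two-dimensional (2D) dilaton gravity and recovered the area law from it \cite{Carlip}.

Shajiee \cite{Shajiee} proposed to carry out the same count at future null infinity $\mathcal I^+$, arguing that outgoing radiation transports the necessary information there from the past horizon $\mathcal H^-$. His calculation leaves three gaps. First, its boundary condition sets a derivative of the dilaton equal to $(\kappa/2\pi)r_{\rm hor}^{D-2}$. Equivalently, it contains a constant that is chosen separately for Schwarzschild, extremal Kerr and extremal Reissner--Nordstr\"om, so the area is an input. Second, half of the symmetry is approximate. Third, as in \cite{Carlip}, the Cardy-type formula is assumed to count states.

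A different approach counts states with the trace of a crossed product algebra \cite{Witten,CPW,AS}. For asymptotically flat black holes this has been done perturbatively, around a background of fixed mass \cite{KLS,KKS,CF}. Algebras and entropies at $\mathcal I^+$ are studied in \cite{scri}. Exact algebras are known for Jackiw--Teitelboim gravity in AdS$_2$ \cite{JT}, and a quantization of gravity on null cones at finite $G$ has been proposed in \cite{Chandra}.

In the present work we close the three gaps for 2D gravity with outgoing radiation. The main results are the canonical transformation \eqref{canon}, the exact algebra \eqref{bms} with its entropy \eqref{cardy}, and the count \eqref{count}. To our knowledge, this is the first count at $\mathcal I^+$ that needs no expansion in $G$ and compares black holes of arbitrarily different mass and charge.

Several ingredients are borrowed. Cruz, Navarro-Salas and Navarro mapped chiral dilaton gravity to free fields \cite{Cruz}. Our map acts on the reduced phase space at $\mathcal I^+$, and we need its boundary terms to identify the entropy. The clock we use is the dressing time of Ciambelli, Freidel and Leigh \cite{CFL}, reconstructed from the Bondi mass, and the relation between area and boost energy is familiar from \cite{Wall,CFL}. The count combines a scaling argument at the horizon \cite{KW} with detailed balance \cite{HH}. We set $\hbar=1$.

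\section{Gravity setup}

After a Weyl rescaling, the s-wave sector of Einstein--Maxwell theory has an action of the form
\begin{equation}
I=\frac1{16\pi G}\int\big(\varphi R+V(\varphi,q)\big)\epsilon+\int q\,dA+I_{\rm rad}.
\label{action}
\end{equation}
The radiation is 2D conformal matter. It consists of a neutral scalar $\chi$ and, for each charge $q$ that can be radiated, a Weyl field $\psi$ of unit charge. We display one charge; for several, all terms containing $q$ are summed. As usual, $\psi$ is an ordinary function in classical formulas and is quantized with anticommutators.

With purely outgoing radiation $\chi(u)$, $\psi(u)$, the solutions are of Vaidya type \cite{BV},
\begin{gather}
ds^2=-f\big(r,m(u),q(u)\big)du^2-2\,du\,dr,\label{metric}\\
\dot m=-T,\qquad \dot q=-j,\label{loss}\\
T=\dot\chi^2+\tfrac i2(\bar\psi\dot\psi-\dot{\bar\psi}\psi),\qquad j=\bar\psi\psi.\label{flux}
\end{gather}
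A dot denotes $d/du$, and $m$ is the Bondi mass. Only the conformal class of \eqref{metric} will matter, and we keep $f$ general.

An ingoing light ray has velocity $w=\dot r=-f/2$. We make two assumptions on $f$. The first is that this relation has a smooth solution
\begin{equation}
m=\mu(r,w,q),\qquad \mu_w>0,
\end{equation}
on a region that contains, with each point, the segment joining it to $w=0$. Subscripts $r,w,q,m,\lambda$ denote derivatives. The second is that $s=\mu_w(r,0,q)$ does not depend on $q$. We define
\begin{equation}
S(r)=2\pi\int^r s\,dr,\qquad s=-\frac{2}{f_m}\bigg|_{f=0}.
\label{S}
\end{equation}
The mass of a stationary black hole of radius $r$ is $\mu_0=\mu(r,0,q)$. Differentiating $f(r,\mu_0,q)=0$ gives
\begin{equation}
d\mu_0=\frac{\kappa}{2\pi}dS+\Phi\,dq,\qquad \kappa=\tfrac12f_r,\quad \Phi=\partial_q\mu_0.
\label{first}
\end{equation}

Definition \eqref{S} uses only light rays and the Bondi mass. We evaluate it in four cases, with $d=D-2$ and $\Omega_d$ the area of the unit sphere.

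\emph{Dilaton gravity.} For \eqref{action}, $r=\varphi$ and $f=\int^\varphi V-16\pi Gm$. Hence $s=1/8\pi G$ and $S=\varphi/4G$ for every potential.

\emph{Einstein--Maxwell theory.} Let $r$ be the areal radius and $U\propto q^2/r^{d-1}$ the electrostatic energy outside $r$. Then
\begin{equation}
\mu=U+\frac{d\,\Omega_d}{16\pi G}r^{d-1}(1+2w),\qquad S=\frac{\Omega_dr^d}{4G}=\frac A{4G}.
\label{EM}
\end{equation}

\emph{Lovelock gravity.} In the Vaidya solutions \cite{Cai}, the factor $r^{d-1}(1+2w)$ in \eqref{EM} becomes $\sum_lc_lr^{d+1-2l}(1+2w)^l$, with $1\le l<D/2$ and $c_1=1$. For $c_l\geq0$ the assumptions hold on $1+2w>0$, and
\begin{equation}
S=\frac{\Omega_d}{4G}\sum_l\frac{l\,d\,c_l}{D-2l}\,r^{D-2l}.
\end{equation}
This is the Jacobson--Myers--Wald entropy \cite{JM}.

\emph{Kerr--Newman.} Take the $r$--$t$ plane along the symmetry axis, with $q=(J,Q)$. As radial variable use $r^2=r_{\rm BL}^2+J^2/m^2$, where $r_{\rm BL}$ is the Boyer--Lindquist radius; this $r^2$ is the dilaton of the reduction in \cite{IUW}. Up to a Weyl factor,
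\begin{equation}
f=\frac{r_{\rm BL}}{r^3}\big(r^2-2Gm\,r_{\rm BL}+GQ^2\big).
\end{equation}
At fixed $r$ and $J$ we have $\partial_m(m\,r_{\rm BL})=r^2/r_{\rm BL}$, so $f_m=-2G/r$ where $f=0$. The assumptions therefore hold near $w=0$, and $S=\pi r^2/G=A/4G$ for all $J$ and $Q$. When $J\ne0$, the radiating metric \eqref{metric} is a 2D model and not a truncation of the four-dimensional equations.

Finally, write $\mu=\mu_0+sw+w^2B(r,w,q)$ and define
\begin{equation}
\Gamma=\mu_0-w\int_0^wB(r,y,q)\,dy .
\end{equation}
This function satisfies
\begin{equation}
\mu=\Gamma-w\Gamma_w+sw,\qquad \Gamma_w\big|_{w=0}=0 .
\label{Gamma}
\end{equation}
In the first two cases $B=0$ and $\Gamma=\mu_0$. No smooth $\Gamma$ can absorb the term $sw$, because $\Gamma-w\Gamma_w$ has no term linear in $w$. It is through this term that $S$ enters the symplectic form.

\section{Covariant phase space formalism}

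We evaluate the symplectic form \cite{LW} on $\mathcal H^+\cup\mathcal I^+$. For a metric variation $h_{ab}$, the gravitational symplectic potential of \eqref{action} is proportional to
\begin{equation}
\varphi(\nabla_bh^{ab}-\nabla^ah)-h^{ab}\nabla_b\varphi+h\nabla^a\varphi .
\end{equation}
In the gauge \eqref{metric} with $r=\varphi$, the only nonzero component of $h^{ab}$ is $h^{rr}=-\delta f$. Also $h=0$, and the Christoffel symbols with lower indices $rr$ vanish. The potential then has the single component $\delta(f-r\partial_rf)$. This is an exact variation and does not contribute. The Maxwell potential $q\,\delta A$ vanishes at $\mathcal I^+$ in the gauge where $A=A_u\,du$ decays.

Suppose the radiation stops at late times, and hold the final values $(m_f,q_f)$ fixed. Then all variations vanish near $\mathcal H^+$, and what remains is the standard radiative form \cite{LW},
\begin{equation}
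\Omega=\delta\theta,\qquad
\theta=\int\!\Big[\dot\chi\,\delta\chi+\tfrac i2(\bar\psi\,\delta\psi-\delta\bar\psi\,\psi)\Big]du .
\label{theta}
\end{equation}
We adopt the same form for the other choices of $f$. The variables conjugate to $m_f$ and $q_f$ are not visible at $\mathcal I^+$, so these two are central in its Poisson algebra. The initial mass $m_i=m_f+\int T\,du$ generates translations of $u$. The initial charge $q_i=q_f+\int j\,du$ generates phase rotations of $\psi$.

\section{Future null infinity and boundary conditions}

We impose the following conditions.
\begin{enumerate}
\item There is no incoming radiation, and the metric has the form \eqref{metric}.
\item The fields $\chi$ and $\psi$ are smooth and have compact support in $u$.
\item The initial and final black holes have nondegenerate outer horizons $r_i$ and $r_f$. The solution of $2\dot r=-f$ that equals $r_i$ at early times stays in the domain of $\mu$ and tends to $r_f$.
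\end{enumerate}
These conditions do not prescribe the size or type of the black hole. For \eqref{EM} with neutral radiation, the third holds whenever the final black hole is nonextremal. Indeed, $m_f\le m\le m_i$ gives $f(r_i,m)\ge0\ge f(r_f,m)$, so the ray stays in $[r_f,r_i]$. Once the radiation has stopped, $f>0$ on $(r_f,r_i]$ drives it to $r_f$.

The curve $r(u)$ is the past horizon. It is determined by the history of the Bondi charges, so $S(u)=S(r(u))$ is an observable at $\mathcal I^+$. The same is true of
\begin{equation}
\kappa(u)=\frac1s\Big(\Gamma_r-\frac{d\Gamma_w}{du}\Big),\qquad \Phi(u)=\Gamma_q ,
\label{kappa}
\end{equation}
evaluated along the ray. These reduce to the values in \eqref{first} when the solution is stationary. We write $S_i,\kappa_i,\Phi_i$ and $S_f,\kappa_f$ for the initial and final values. Differentiating \eqref{Gamma} and using $sw=\dot S/2\pi$ turns \eqref{loss} into
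\begin{equation}
T-\Phi j=-\frac1{2\pi}\big(\ddot S+\kappa\dot S\big).
\label{ray}
\end{equation}

Now label the points of $\mathcal I^+$ by a parameter $x$, allowing $u(x)$ to depend on the fields. A prime denotes $d/dx$, and $N=u'>0$. Choose $\alpha$ with $\dot\alpha=\Phi$, and set
\begin{equation}
\hat\chi=\chi,\qquad \hat\psi=N^{1/2}e^{i\alpha}\psi,\qquad K=N\kappa-\frac{N'}N,
\label{hat}
\end{equation}
all regarded as functions of $x$. Let $\hat T$, $\hat j$ and $\hat\theta$ be \eqref{flux} and \eqref{theta} built from the hatted fields and $x$. Then $\hat j=-q'$, and \eqref{ray} gives
\begin{equation}
\hat T=N^2(T-\Phi j)=-\frac1{2\pi}\big(S''+KS'\big).
\label{constraint}
\end{equation}

Take an interval $[x_1,x_2]$ that contains the radiation in its interior, and write $[\,\cdot\,]$ for the difference between its ends. Varying \eqref{hat} at fixed $x$ and using \eqref{loss}, we find
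\begin{align}
\hat\theta-\theta&=\int(T\,\delta u-j\,\delta\alpha)\,du\nonumber\\
&=-\big[m\,\delta u-q\,\delta\alpha\big]+\int(m\,\delta N-q\,\delta\alpha')\,dx .
\label{step}
\end{align}
To evaluate the last integral, consider the density
\begin{equation}
F=N\,\Gamma(r,r'/N,q)+s\,r'\ln N-q\alpha' .
\end{equation}
By \eqref{Gamma}, $\partial F/\partial N=m$. Also $\partial F/\partial q=N\Phi-\alpha'=0$. The Euler--Lagrange derivative with respect to $r$ is $N\Gamma_r-(\Gamma_w)'-sN'/N=sK$. With $p=\Gamma_w+s\ln N$, it follows that
\begin{equation}
\delta F=m\,\delta N-q\,\delta\alpha'+\frac{K}{2\pi}\delta S+(p\,\delta r)' .
\end{equation}
Substituting in \eqref{step}, we obtain
\begin{multline}
\theta=\hat\theta+\frac1{2\pi}\int K\,\delta S\,dx\\
+\big[m\,\delta u-q\,\delta\alpha+p\,\delta r\big]-\delta\!\int\! F\,dx .
\label{master}
\end{multline}
This identity holds for radiation of any strength and any rate of change allowed by the boundary conditions.

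\section{Symmetries at future null infinity}

We first choose the parameter so that $K=0$, and call it $\lambda$. This means $\ddot\lambda=-\kappa\dot\lambda$. Since $\kappa\to\kappa_f>0$, the function $\lambda$ has a finite limit at late times. We fix all integration constants by
\begin{equation}
\lambda(+\infty)=0;\qquad \dot\lambda=e^{-\kappa_iu},\ \ \alpha=\Phi_iu\ \ \text{for early }u.
\label{norm}
\end{equation}
Thus $\mathcal I^+$ becomes the half-line $\lambda<0$.

Equation \eqref{constraint} now reads $S_{\lambda\lambda}=-2\pi\hat T$. After the radiation has stopped, $S=S_f+\lambda S_\lambda$ with $S_\lambda$ constant, while $\dot S=-\pi sf$. Therefore
\begin{equation}
N=-\frac{\ell(r)}{\lambda},\qquad \ell(r)=\frac{S(r)-S_f}{\pi s(r)f(r,m_f,q_f)} .
\label{late}
\end{equation}
The function $\ell$ is smooth at $r_f$, where it equals $1/\kappa_f$, and \eqref{late} also holds if $r\equiv r_f$. Integrating, $u+\kappa_f^{-1}\ln(-\lambda)$ is smooth at $\lambda=0$. The Kruskal coordinate $-e^{-\kappa_fu}$ is thus $\lambda$ times a smooth positive function. In other words, $\lambda$ is a regular coordinate across $\mathcal H^+$ on every solution.

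Both end terms in \eqref{master} are now exact. At the early end $w=0$ and $\ln N=\kappa_iu$, so \eqref{first} gives
\begin{equation}
p\,\delta r=\frac{\kappa_iu}{2\pi}\delta S_i=u\,\delta m_i-\alpha\,\delta q_i .
\end{equation}
The end term is then $\delta(m_iu-q_i\alpha)$. At the late end, $m_f$, $q_f$ and $\lambda$ are fixed. Both $w=-f/2$ and, by \eqref{late}, $N$ depend only on $r$ there. The end term is $\delta(m_fu-q_f\alpha)+p(r)\,\delta r$, which is also exact. Hence
\begin{equation}
\Omega=\delta\hat\theta .
\label{canon}
\end{equation}
The fields $\hat\chi(\lambda)$ and $\hat\psi(\lambda)$ have free-field brackets, although they depend nonlinearly and nonlocally on the original data.

The transformation is invertible. Given the hatted fields and $(m_f,q_f)$, we recover $q$ from $q_\lambda=-\hat j$. We recover $S$ from $S_{\lambda\lambda}=-2\pi\hat T$, with $S(0)=S_f$ and $S_\lambda=0$ at early times. The condition $K=0$ is a first-order equation for $N$, since the coefficient of $N'/N$ in $sK$ is $w\Gamma_{ww}-s=-\mu_w\neq0$. Its final condition is \eqref{late}. Then \eqref{norm} fixes $u$ and $\alpha$. These steps are stable under small changes of the data, so the image is open.

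For \eqref{EM} with neutral radiation, the image is the whole linear space of smooth compactly supported $\hat\chi$. In that case $\hat T\geq0$ implies $S\ge S_f$, and hence $\kappa>0$. The solution
\begin{equation}
\frac1{N(\lambda)}=\int_\lambda^0\kappa\big(S(\lambda')\big)\,d\lambda'
\end{equation}
is then positive for all $\lambda<0$.

Integrating $S_{\lambda\lambda}=-2\pi\hat T$ against $\lambda$ gives
\begin{equation}
S_i=S_f+2\pi\!\int(-\lambda)\hat T\,d\lambda,\qquad q_i=q_f+\int\hat j\,d\lambda .
\label{boost}
\end{equation}
By \eqref{canon}, $q_i$ rotates the phase of $\hat\psi$, and the flow of $S_i=S(m_i,q_i)$ is the dilation
\begin{equation}
\gamma_t:\ \hat\chi(\lambda)\mapsto\hat\chi(e^{-2\pi t}\lambda),\quad
\hat\psi(\lambda)\mapsto e^{-\pi t}\hat\psi(e^{-2\pi t}\lambda).
\label{dil}
\end{equation}
The rate $2\pi$ is the same for every mass, charge and radiation profile.

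\section{$\text{BMS}_3$ algebra}

We return to an arbitrary parameter $x$, for which $K=-\lambda''/\lambda'$. Away from the ends, \eqref{master} splits the symplectic form into a radiative part and a gravitational part
\begin{equation}
\Omega_g=\frac1{2\pi}\int\delta K\wedge\delta S\,dx .
\end{equation}
The two are tied by the constraint \eqref{constraint}. With $\varphi=4GS$, this is Carlip's horizon form up to orientation, expressed through Bondi data. As in \cite{Carlip,Shajiee}, we compute brackets in the gravitational sector before imposing the constraint, so that $\{S(x),K(y)\}=2\pi\delta(x-y)$. Carlip's generators become
\begin{subequations}
\begin{align}
L[\xi]&=-\frac1{2\pi}\int\xi\,(S''+KS')\,dx,\\
M[\eta]&=\frac1{8\pi G}\int\eta\,\big(K'+\tfrac12K^2\big)\,dx .
\end{align}
\end{subequations}
By \eqref{constraint}, $L$ is the smeared flux of $T-\Phi j$ through $\mathcal I^+$.

The generator $-L[\xi]$ acts by $\delta S=\xi S'$ and $\delta K=(\xi K)'-\xi''$. Under this action $S''+KS'$ is a density of weight two. So is $K'+K^2/2$, apart from an added term $-\xi'''$. With $[\xi,\eta]=\xi\eta'-\eta\xi'$, we find
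\begin{align}
\{L[\xi_1],L[\xi_2]\}&=-L\big[[\xi_1,\xi_2]\big],\nonumber\\
\{M[\eta_1],M[\eta_2]\}&=0,\label{bms}\\
\{L[\xi],M[\eta]\}&=-M\big[[\xi,\eta]\big]-\frac1{8\pi G}\int\eta\,\xi'''dx ,\nonumber
\end{align}
for parameters supported inside the interval. No near-boundary or slow-variation approximation has been made.

To define modes, take any interval $[\lambda_1,\lambda_2]$ containing the radiation. Set $\lambda=\lambda_1e^{-Kx}$, with $0\le x\le2\pi$ and constant $K=\ln(\lambda_1/\lambda_2)/2\pi$. Both densities are then smooth when the ends are identified. We make this identification, following the mode convention of \cite{Carlip,Shajiee}. The modes $\xi_n=\eta_n=e^{-inx}$ obey
\begin{align}
i\{L_l,L_n\}&=(l-n)L_{l+n},\qquad \{M_l,M_n\}=0,\nonumber\\
i\{L_l,M_n\}&=(l-n)M_{l+n}+c_{LM}\,l^3\delta_{l+n,0},
\end{align}
with $c_{LM}=1/4G$. The combination $S'+KS=K(S-\lambda S_\lambda)$ equals $KS_i$ at the early end and $KS_f$ at the late end. The zero modes are therefore
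\begin{equation}
h_L=\frac K{2\pi}(S_i-S_f),\qquad h_M=\frac{K^2}{8G},
\end{equation}
and the Cardy-type expression \cite{BMSCardy} is
\begin{equation}
S_{\rm Cardy}=2\pi h_L\sqrt{\frac{c_{LM}}{2h_M}}=S_i-S_f .
\label{cardy}
\end{equation}
The interval and the radiation profile have dropped out. For a Schwarzschild black hole that radiates down to $m_f\to0$, the result is $A_i/4G$. If one adds to $h_L$ the charge $KS_f/2\pi$ of the bifurcation point, as is done in \cite{Carlip}, the result is $S_i$ for every solution.

\section{From modes to counting}

Equation \eqref{cardy} is an identity between classical charges. We now show that it counts states, without using modular invariance or a periodic identification.

\subsection{Quantization}

We quantize the variables of \eqref{canon}. Let $\mathcal A$ be the algebra generated by $W(g)=\exp(i\int g\,\partial_\lambda\hat\chi\,d\lambda)$ and $\hat\psi(g)=\int g\,\hat\psi\,d\lambda$, for real smooth $g$ compactly supported in $\lambda<0$. Let $\omega$ be the restriction to $\mathcal A$ of the free-field vacuum on the whole $\lambda$ line.

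A \emph{quantization} is a representation of $\mathcal A$ together with commuting self-adjoint operators $\mathsf S$ and $\mathsf q$, which represent $S_i$ and $q_i$. They satisfy $e^{it\mathsf S}Oe^{-it\mathsf S}=\gamma_t(O)$ for $O\in\mathcal A$. The operator $\mathsf q$ has integer spectrum, commutes with $W(g)$, and is lowered by one unit by $\hat\psi(g)$. We write $\mathfrak M$ for the von Neumann algebra generated by $\mathcal A$, $\mathsf S$ and $\mathsf q$.

A quantization is \emph{regular} if, on the fields in some interval $(-\lambda_0,0)$, each of its normal states agrees with a density matrix in the vacuum Fock space. Since $\lambda$ is smooth across $\mathcal H^+$, this is the usual requirement that the future horizon be an ordinary place for quantum fields. It has no analogue for a star of the same mass.

We take the nonextremal black holes of charge $q$ to fill a half-line $S>S_0(q)$. For Einstein--Maxwell and Kerr--Newman, $S_0$ is the extremal entropy; in Lovelock gravity we keep the branch extending to large mass. Let $\Pi$ project onto this range. On it, the initial Bondi mass is the function of $\mathsf S$ and $\mathsf q$ given by $\mu_0$. Let $P(I,q)$ project onto $\mathsf S\in I$, $\mathsf q=q$.

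A \emph{count} is a nonzero normal trace $\tau$ on $\Pi\mathfrak M\Pi$ that is finite on $P(I,q)$ for bounded $I$. We want to determine the measure
\begin{equation}
\rho_q(I)=\tau\big(P(I,q)\big).
\end{equation}

\subsection{Uniqueness of the count}

Fix a regular quantization and a count, and let $P=P(I,q)\le\Pi$ with $I$ bounded. The functional $O\mapsto\tau(POP)$ is positive and normal. It is invariant under $\gamma_t$, because $Pe^{it\mathsf S}$ is unitary in $P\mathfrak MP$ and $\tau$ is a trace.

Let $O$ be a product of generators of $\mathcal A$ and their adjoints. As $t\to\infty$, $\gamma_t(O)$ is localized in $(-\lambda_0,0)$. In Fock space it converges weakly to $\omega(O)1$. This follows from Wick's theorem, since the dilated test functions keep their mutual inner products and tend weakly to zero. Regularity and invariance then give
\begin{equation}
\tau(POP)=\rho_q(I)\,\omega(O),\qquad O\in\mathcal A .
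\label{vac}
\end{equation}

In the coordinate $y=-\ln(-\lambda)/2\pi$, the flow $\gamma_t$ is a translation. The vacuum correlators are
\begin{align}
\omega\big(\partial_y\hat\chi(y)\,\partial_y\hat\chi(0)\big)&=\int\frac{dk}{4\pi}\frac{k\,e^{-iky}}{1-e^{-k}},\nonumber\\
\omega\big(\hat\psi(y)\,\hat\psi^\dagger(0)\big)&=\int\frac{dk}{2\pi}\frac{e^{-iky}}{1+e^{-k}} .
\label{corr}
\end{align}
For $b=W(g)$ or $b=\hat\psi(g)$ with $g\ne0$, they imply
\begin{align}
\omega\big(\gamma_t(b)\,b^\dagger\big)&=\int e^{-ikt}\,d\nu(k),\nonumber\\
\omega\big(b^\dagger\gamma_t(b)\big)&=\int e^{-ikt}e^{-k}\,d\nu(k),
\label{kms}
\end{align}
where $\nu$ is a finite measure that is positive on every open interval. For a linear field this is read off from \eqref{corr}, because the Fourier transform of a test function has isolated zeros. For $W(g)$, $\nu$ is a positive multiple of the convolution series $\sum_n\nu_1^{*n}/n!$, with $\nu_1$ the measure of the linear field. This series inherits both properties.

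Choose a real $k$ and a small $\varepsilon>0$. Take a Schwartz function $h\neq0$ such that $\tilde h(k')=\int h(t)e^{-ik't}dt$ is supported in $|k'-k|<\varepsilon$, and define
\begin{equation}
a=\int h(t)\,\gamma_t(b)\,dt .
\label{mode}
\end{equation}
This bounded operator lowers $\mathsf S$ by an amount within $\varepsilon$ of $k$. It takes charge $q$ to $\bar q$, where $\bar q=q$ for $b=W(g)$ and $\bar q=q-1$ for $b=\hat\psi(g)$. By normality, \eqref{vac} extends to $aa^\dagger$ and $a^\dagger a$. By \eqref{kms}, their vacuum values are positive and obey
\begin{equation}
e^{k-\varepsilon}\le\frac{\omega(aa^\dagger)}{\omega(a^\dagger a)}\le e^{k+\varepsilon}.
\label{ratio}
\end{equation}

Let $I$ be a compact interval above $S_0(q)$ such that $I_\varepsilon=I-k+[-\varepsilon,\varepsilon]$ lies above $S_0(\bar q)$. Put $\bar P=P(I_\varepsilon,\bar q)$. Then $aP=\bar PaP$ belongs to $\Pi\mathfrak M\Pi$, and cyclicity gives
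\begin{align}
\rho_q(I)\,\omega(a^\dagger a)&=\tau(Pa^\dagger aP)=\tau(\bar PaPa^\dagger\bar P)\nonumber\\
&\le\tau(\bar Paa^\dagger\bar P)=\rho_{\bar q}(I_\varepsilon)\,\omega(aa^\dagger).
\label{cyc}
\end{align}
Using \eqref{ratio} and sending $\varepsilon\to0$, we get $\rho_q(I)\le e^k\rho_{\bar q}(I-k)$. The same argument with $a^\dagger$ in place of $a$ gives the opposite inequality, so
\begin{equation}
\rho_q(I)=e^k\rho_{\bar q}(I-k).
\end{equation}
For $\bar q=q$, this says that $e^{-S}d\rho_q$ is translation invariant on its half-line. It therefore equals $C_q\,dS$. For $\bar q=q-1$, it says that $C_q=C_{q-1}$. The common value $C$ is positive because $\tau$ is normal and nonzero.

We conclude that \emph{every count in every regular quantization has the density of states}
\begin{equation}
d\rho_q=C\,e^{S}\,dS ,
\label{count}
\end{equation}
\emph{with one constant $C$ for all masses and charges.} The count of states with charge $q$ and initial Bondi mass at most $m$ is
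\begin{equation}
\mathcal N(m,q)=C\big(e^{S(m,q)}-e^{S_0(q)}\big).
\end{equation}
Here $S=A/4G$ for Einstein--Maxwell and Kerr--Newman, and $S$ is the Wald entropy for Lovelock gravity. Comparison with \eqref{cardy} shows that $e^{S_{\rm Cardy}}$ is exactly the ratio of the densities $d\rho/dS$ of the initial and final black holes. At the lower edge the density tends to $Ce^{S_0(q)}$, so the extremal entropies come with the same constant.

\subsection{Existence of the count}

Let $|0\rangle$ be the Fock vacuum on the whole line. Let $H$ and $Q_F$ be the generators of $\gamma_t$ and of phase rotations that annihilate it. Tensor the Fock space with $L^2(\mathbb R,dX)\otimes\ell^2(\mathbb Z)$, denote the integer variable by $Y$, and set
\begin{equation}
\mathsf S=H+X,\qquad \mathsf q=Q_F+Y .
\end{equation}
This quantization is regular, since $\mathcal A$ acts in a multiple of the Fock representation.

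We use the following known theorem \cite{Takesaki,Witten}, in its version with a compact group \cite{AKL,KKS}. Suppose a von Neumann algebra has a cyclic and separating vector $|0\rangle$ with modular operator $e^{-H}$, and a $U(1)$ symmetry generated by $Q_F$ that fixes $|0\rangle$. Then
\begin{equation}
\tau(Z)=\sum_Y\int dX\,e^X\,\langle0|Z(X,Y)|0\rangle
\end{equation}
is a faithful normal semifinite trace on the algebra obtained by adjoining $H+X$ and $Q_F+Y$.

The hypotheses hold for the half-line algebra, by the Reeh--Schlieder property and the KMS condition expressed in \eqref{corr}. Since $H$ and $Q_F$ annihilate the vacuum, $\tau(P(I,q))=\int_Ie^XdX$. This realizes \eqref{count} with $C=1$.

\subsection{Discrete spectra}

The operator $\mathsf S$ above has continuous spectrum, so \eqref{count} compares numbers of states in the sense of \cite{AS}. A microscopic theory with a discrete spectrum could satisfy \eqref{vac} only approximately. The argument is stable under such errors.

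Consider such a theory at fixed charge. Let $P_z$ project onto $\mathsf S\le z$, and suppose that the integer $n(z)={\rm Tr}\,P_z$ is finite. Suppose the theory contains a bounded operator $a$ that, like \eqref{mode}, lowers $\mathsf S$ by an amount in $[k-\varepsilon,k+\varepsilon]$, with $k>3\varepsilon$. Assume that, for all large $z$, the averages of $a^\dagger a$ and $aa^\dagger$ over these $n(z)$ states lie within a factor $e^{\pm\varepsilon}$ of the vacuum values in \eqref{ratio}. As in \eqref{cyc},
\begin{equation}
{\rm Tr}(P_{z-k-\varepsilon}aa^\dagger)\le{\rm Tr}(P_za^\dagger a)\le{\rm Tr}(P_{z-k+\varepsilon}aa^\dagger).
\end{equation}
For large $z$ this gives
\begin{equation}
e^{k-3\varepsilon}n(z-k-\varepsilon)\le n(z)\le e^{k+3\varepsilon}n(z-k+\varepsilon).
\end{equation}
Iterating down to a fixed value of $z$, we obtain
\begin{equation}
\frac{k-3\varepsilon}{k+\varepsilon}\,z-O(1)\le\ln n(z)\le\frac{k+3\varepsilon}{k-\varepsilon}\,z+O(1).
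\end{equation}
Thus any microscopic theory that reproduces one outgoing mode to accuracy $\varepsilon$ has the entropy \eqref{S} at large mass, with relative error $O(\varepsilon/k)$.

\section{Conclusions}

The proposal of \cite{Shajiee}, that outgoing radiation carries the horizon's counting problem to $\mathcal I^+$, holds as an exact canonical transformation. The past horizon is reconstructed from the Bondi charges, and the entropy emerges from the symplectic form. This removes the tuned boundary condition and makes the $\text{BMS}_3$ algebra exact. The count \eqref{count} then follows from the canonical relations, regularity at the future horizon and cyclicity of the trace. It holds over the whole range of masses and charges, whereas the perturbative traces \cite{KLS,KKS} describe fluctuations around one black hole.

These results have limits. The radiation is purely outgoing 2D matter, so backscattering and gravitons are absent, and rotation is included only through a 2D model. Extremal black holes appear as the edge of the spectrum. The constant $C$ is not determined, and we have not constructed a theory with a discrete spectrum.

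The quantization also involves choices. We quantized the linear space of hatted fields and imposed the extremality bound on the initial charges only. The final charges are not operators, because the half-line integrals in \eqref{boost} have divergent fluctuations. Quantizing other canonical variables may change the prefactor of $e^S$, so we make no claim about logarithmic corrections, including those that matter near extremality \cite{IT}.

A natural next step is to include backscattering. Part of the data on $\mathcal H^-$ then ends on $\mathcal H^+$, and \eqref{master} acquires a horizon flux. It would also be useful to construct the Bondi mass of a finite cut as an operator affiliated with $\mathfrak M$, and to compare it with \cite{scri}.

\end{document}
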